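\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\rem}{\operatorname{rem}}

\begin{document}

\title[Derived classification of homogeneous Nakayama algebras]{A braid group approach to the derived classification of homogeneous Nakayama algebras}
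\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nakayama algebra, derived equivalence, Happel-Seidel symmetry, Coxeter polynomial, braid group, Brieskorn-Pham singularity}

\begin{abstract}
We classify the Nakayama algebras $N(n,r)=\kk\vec{\mathbb A}_n/\mathrm{rad}^r$ up to derived equivalence, for all $n$ and $r$ and over any field. Two of them are derived equivalent if and only if they have the same Coxeter polynomial. This happens if and only if they are connected by four explicit families of symmetries, the first of which extends the Happel-Seidel symmetry.

The equivalences come from conjugations in braid groups. As a consequence, the same list classifies the closures of the corresponding positive $1$-bridge braids up to isotopy.
\end{abstract}

\maketitle

\section{Introduction}

For a field $\kk$ and integers $n,r\ge 2$, the \emph{homogeneous acyclic Nakayama algebra} is
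$$N(n,r):=\kk\vec{\mathbb A}_n/\mathrm{rad}^r\,\kk\vec{\mathbb A}_n,$$
where $\vec{\mathbb A}_n$ is the equioriented quiver with $n$ vertices. Since $N(n,r)=N(n,n)$ for $r\ge n$, it is enough to consider $2\le r\le n$. The derived categories of these algebras include those of the Dynkin quivers and of several weighted projective lines \cite{HS}, as well as singularity categories of triangle singularities \cite{KLM} and of Fuchsian singularities \cite{LMR}.

Happel and Seidel \cite{HS} determined the piecewise hereditary algebras among the $N(n,r)$. Their work revealed the symmetry that now carries their name: $N(n,a)$ and $N(n,b)$ are derived equivalent when $n=(a-1)(b-1)$. It was proved in general by Kussin-Lenzing-Meltzer \cite[Theorem 6.11]{KLM} and by Ladkani \cite[Corollary 1.2]{La}. Both derived categories are equivalent to the graded singularity category of the Brieskorn-Pham singularity $X^a+Y^b$. Weng \cite{W} recovered this from a ladder of recollements and extended it to replicated algebras in any number of variables.

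Other derived equivalences in the family have been found one series at a time. Lenzing-Meltzer-Ruan \cite{LMR} extended the symmetry to $n=(a-1)(b-1)\pm1$. Dong-Lin-Ruan \cite{DLR} related $N(2r-1,r)$ to $N(2r-1,r+1)$ and computed the Coxeter polynomials for $2r\ge n+2$. Ueda \cite{U} found a three-parameter series of equivalences between $N(n,r)$ and $N(n,r+1)$. These results leave open which of the algebras $N(n,r)$ are derived equivalent. We answer this question completely.

Fix $n$, and let $\sim$ be the equivalence relation on $\{2,\dots,n\}$ generated by the following rules.
\begin{itemize}
\item[(H1)] $a\sim b$ if $n=(a-1)(b-1)+\varepsilon$, where $|\varepsilon|\le1$ or $|\varepsilon|<\gcd(a,b)$.
\item[(H2)] $r\sim r+1$ if $r=(q+1)k+qj$ and $n=(q-1)r+(q+1)k$, where $q\ge2$ and $j,k\ge1$.
\item[(H3)] $r\sim r+1$ if $n=r+3k$, where $k\ge1$ and $r\ge 3k+2$.
\item[(H4)] $r\sim r+2$ if $n=(q-1)r$ or $n=(q-1)r-1$, where $3\le q<r$ and $q\mid r+1$.
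\end{itemize}
Write
\begin{equation}\label{qs}
n=(q-1)(r-1)+s,\qquad q\ge2,\quad 0\le s\le r-1,
\end{equation}
and let $L(n,r)$ be the closure of the braid $(\sigma_{r-1}\cdots\sigma_1)^q\,\sigma_s\cdots\sigma_1$ on $r$ strands. When $r-1$ divides $n$, there may be two expressions \eqref{qs}, but they give the same braid. When its closure is a knot, such a braid is known as a \emph{$1$-bridge braid} \cite{G}. Links are oriented, and we identify a link with its reverse.

\begin{theorem}\label{Thm A}
For $2\le r\le n$ and $2\le r'\le n'$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $N(n,r)$ and $N(n',r')$ are derived equivalent.
\item[(b)] $N(n,r)$ and $N(n',r')$ have the same Coxeter polynomial.
\item[(c)] The links $L(n,r)$ and $L(n',r')$ are isotopic.
\item[(d)] $n=n'$ and $r\sim r'$.
\end{itemize}
\end{theorem}

The rule (H1) for $|\varepsilon|\le1$ is the symmetry recalled above, and (H2) is the series of \cite{U}. The rule (H3) lies in the range studied in \cite{DLR,U}, and we claim no novelty for it. To our knowledge, the general forms of (H1) and (H4) are new, and so is the completeness of the list. For instance, the equivalences between $N(42,6)$ and $N(42,9)$ and between $N(20,7)$ and $N(20,9)$ do not follow from the earlier rules.

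All four rules have a common source. Let $B_m^+$ be the dual braid monoid of Birman-Ko-Lee \cite{BKL} inside the braid group $B_m$, and put $\delta_m:=\sigma_{m-1}\cdots\sigma_1$.

\begin{theorem}[Theorem \ref{braid theorem}, Proposition \ref{models}]\label{Thm B}
Each $x\in\delta_mB_m^+$ determines a triangulated category $\C_m(x)$, with the following properties.
\begin{itemize}
\item[(a)] If $x,y\in\delta_m^2B_m^+$ are conjugate in $B_m$, then $\C_m(x)\simeq\C_m(y)$.
\item[(b)] $\Db(N(n,r))\simeq\C_r(\delta_r^q\delta_{s+1})\simeq\C_{q+1}(\delta_{q+1}^{s+1}\delta_q^{r-1-s})$.
\end{itemize}
\end{theorem}

The construction is an algebraic version of Seidel's directed Fukaya categories and of their invariance under mutation \cite{S}. The proof of (a) uses a standard argument from Garside theory \cite{EM,BKL}. For the converse direction in Theorem \ref{Thm A}, we give a formula for the Coxeter polynomial of every $N(n,r)$, see Theorem \ref{Coxeter}, and compare the coefficients of low degree.

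As an application, we find all the Nakayama algebras $N(n,r)$ which describe a given Brieskorn-Pham curve singularity. Here $\mathbb L$ is the grading group generated by $\vec x,\vec y$ with $a\vec x=b\vec y$.

\begin{corollary}[Corollary \ref{BP}]
Let $\kk$ be algebraically closed, $3\le a\le b$ and $R=\kk[X,Y]/(X^a+Y^b)$. Then $\Db(N(n,r))\simeq\underline{\mathsf{CM}}^{\mathbb L}R$ if and only if $n=(a-1)(b-1)$, and either $r\in\{a,b\}$, or $r=b\pm1$ and $a\mid r$.
\end{corollary}

In Section \ref{sec:prelim}, we collect what we need on quivers of type $\mathbb A$, braid groups and directed categories. The categories $\C_m(x)$ are constructed in Section \ref{sec:braid}, and the symmetries (H1)--(H4) are derived in Section \ref{sec:sym}. Section \ref{sec:cox} computes the Coxeter polynomials. In Section \ref{sec:class}, we show that there are no further symmetries and prove Theorem \ref{Thm A}. Section \ref{sec:ex} contains examples and the application to Brieskorn-Pham singularities.

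\section{Directed categories and braid groups}\label{sec:prelim}

We write $\Db(\Lambda)$ for the bounded derived category of finite dimensional $\Lambda$-modules, and $D:=\Hom_\kk(-,\kk)$. For a statement $E$, the symbol $[E]$ is $1$ if $E$ holds and $0$ otherwise. We write $\rem_r(y)\in\{0,\dots,r-1\}$ for the remainder of $y$ modulo $r$.

\subsection{Quivers of type $\mathbb A$}
Let $\Lambda_m:=\kk\vec{\mathbb A}_{m-1}$ for $m\ge2$. Its indecomposable projective modules form a chain $P_1\subset\dots\subset P_{m-1}$, and we put $P_0:=0$. For $0\le i<j\le m-1$, let $X_{ij}$ be the complex $P_i\to P_j$ resolving $P_j/P_i$. Then
\begin{equation}\label{Hom}
\Hom(X_{ij},X_{uv}[d])=
\begin{cases}
\kk&\text{if } d=0 \text{ and } i\le u<j\le v,\\
\kk&\text{if } d=1 \text{ and } u<i\le v<j,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
We regard the index $ij$ as an unordered pair of residues modulo $m$. The Serre functor $\nu$ of $\Db(\Lambda_m)$ then sends $X_{ij}$ to a shift of $X_{i-1,j-1}$.

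\subsection{The dual braid monoid}
We number the strands of $B_m$ by $0,\dots,m-1$. The band generators are $a_{ij}:=(\sigma_j\cdots\sigma_{i+2})\sigma_{i+1}(\sigma_j\cdots\sigma_{i+2})^{-1}$ for $0\le i<j\le m-1$, so that $a_{i-1,i}=\sigma_i$. Let $B_m^+$ be the submonoid they generate. For $1\le l\le m$, we put $\delta_l:=\sigma_{l-1}\cdots\sigma_1$, and we write $\delta$ for $\delta_m$ when $m$ is clear. The following facts are proved in \cite{BKL}.
\begin{itemize}
\item[(B1)] The monoid $B_m^+$ is presented by the relations
$$a_{ij}a_{il}=a_{il}a_{jl}=a_{jl}a_{ij}\quad(i<j<l),\qquad a_{ij}a_{uv}=a_{uv}a_{ij},$$
the latter for disjoint pairs $ij$ and $uv$ which do not interlace.
\item[(B2)] $a_{ij}\delta=\delta a_{i+1,j+1}$, with indices modulo $m$. In particular $\delta^m$ is central and $\delta B_m^+=B_m^+\delta$.
\item[(B3)] Write $x\preceq y$ if $x^{-1}y\in B_m^+$. Any two elements of $B_m^+$ have a greatest lower bound $x\wedge y$ for this order, and $a_{ij}\preceq\delta$ for all $i,j$.
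\end{itemize}
By (B1) we have $\delta_{l+1}=a_{01}a_{02}\cdots a_{0l}$. By (B2) and induction on $k$,
\begin{equation}\label{power}
\delta_{m+1}^k=\sigma_{m-k+1}\cdots\sigma_{m-1}\sigma_m\,\delta_m^k\qquad(1\le k\le m).
\end{equation}
We also use the half twist $\Omega_m\in B_m$. It satisfies the classical identities
\begin{equation}\label{half twist}
\Omega_m^{-1}\sigma_i\Omega_m=\sigma_{m-i}\quad(1\le i<m),\qquad
\sigma_1\cdots\sigma_m\,\Omega_m=\Omega_m\,\sigma_m\cdots\sigma_1 .
\end{equation}

\subsection{Directed categories}
Let $\A$ be the dg category of bounded complexes of finitely generated projective $\Lambda_m$-modules. Let $Y_1,\dots,Y_n$ be exceptional objects of $\A$, with repetitions allowed. The dg category $\Dir(Y_1,\dots,Y_n)$ has the objects $1,\dots,n$, and its complex of morphisms from $i$ to $j$ is
$$\A(Y_i,Y_j)\ \text{ if } i<j,\qquad \kk\cdot\mathrm{id}\ \text{ if } i=j,\qquad 0\ \text{ if } i>j.$$
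We denote its perfect derived category by $\C(Y_1,\dots,Y_n)$. Recall that a dg functor induces an equivalence of perfect derived categories if it is fully faithful on cohomology and its image generates \cite{K}.

Part (b) of the next lemma is a dg form of the reflection of a one-point extension, compare \cite{La2}.

\begin{lemma}\label{mutation}
\begin{itemize}
\item[(a)] Suppose that $(Y_i,\dots,Y_j)$ and $(Y'_i,\dots,Y'_j)$ are exceptional sequences in $\Db(\Lambda_m)$ which generate the same thick subcategory. Replacing the first by the second does not change $\C(Y_1,\dots,Y_n)$ up to equivalence.
\item[(b)] $\C(Y_1,\dots,Y_n)\simeq\C(Y_2,\dots,Y_n,\nu Y_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\B\subset\A$ be the full dg subcategory on the objects of both sequences. Form a dg category $\D$ from $\Dir(Y_1,\dots,Y_n)$ by replacing the objects $i,\dots,j$ with $\B$. The morphisms from earlier objects to $\B$, and from $\B$ to later objects, are those of $\A$. In the opposite directions they are zero.

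The natural functor $\Dir(Y_1,\dots,Y_n)\to\D$ is fully faithful on cohomology, since $(Y_i,\dots,Y_j)$ is an exceptional sequence. This sequence generates $\per\B$, so the image of the functor generates $\per\D$. Hence $\C(Y_1,\dots,Y_n)\simeq\per\D$. The same argument applies to the other sequence.

(b) Put $\B:=\Dir(Y_2,\dots,Y_n)$ and $M(j):=\A(Y_1,Y_j)$ for $j\ge2$. Let $h_1,\dots,h_n$ be the representable modules over $\Dir(Y_1,\dots,Y_n)$, and let
$$L_j:=\operatorname{Cone}(M(j)\otimes h_1\to h_j)\qquad(j\ge2)$$
be the cone of the evaluation map. Then $j\mapsto L_j$ is a dg functor on $\B$, and $L_2,\dots,L_n,h_1[1]$ generate $\C(Y_1,\dots,Y_n)$.

The complex $\hom(h_1,L_j)=L_j(1)$ is acyclic. Hence $\B(i,j)\to\hom(L_i,L_j)$ is a quasi-isomorphism. Since $\hom(h_j,h_1)=0$, we also have $\hom(L_j,h_1[1])\cong DM(j)$, naturally in $j$. Therefore $\C(Y_1,\dots,Y_n)$ is the perfect derived category of the dg category obtained from $\B$ by adding a last object $\omega$ with $\hom(j,\omega)=DM(j)$. By Serre duality, the dg $\B$-module $j\mapsto\A(Y_j,\nu Y_1)$ is quasi-isomorphic to $DM$. This proves the assertion.
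\end{proof}

\section{A triangulated category for positive braids}\label{sec:braid}

For $x\in\delta B_m^+$, choose an expression $x=\delta\,a_{i_1j_1}\cdots a_{i_nj_n}$ and put
$$\C_m(x):=\C(X_{i_1j_1},\dots,X_{i_nj_n}).$$

\begin{theorem}\label{braid theorem}
Up to equivalence, $\C_m(x)$ depends only on $x$. Moreover, the following assertions hold.
\begin{itemize}
\item[(a)] $\C_m(uy)\simeq\C_m(yu)$ for $u\in B_m^+$ and $y\in\delta B_m^+$.
\item[(b)] $\C_{m+1}(\delta_{m+1}w)\simeq\C_m(\delta_mw)$ for $w\in B_m^+$.
\item[(c)] If $x,y\in\delta^2B_m^+$ are conjugate in $B_m$, then $\C_m(x)\simeq\C_m(y)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $i<j<l$, the pairs $(X_{ij},X_{il})$, $(X_{il},X_{jl})$ and $(X_{jl},X_{ij})$ are exceptional by \eqref{Hom}. They generate the same subcategory, because of the triangle $X_{ij}\to X_{il}\to X_{jl}\to X_{ij}[1]$. If $ij$ and $uv$ are disjoint and do not interlace, then $X_{ij}$ and $X_{uv}$ are orthogonal. By (B1) and Lemma \ref{mutation}(a), the category $\C_m(x)$ does not depend on the chosen expression.

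(a) It suffices to treat $u=a_{ij}$. If $y=\delta v$, then $uy=\delta a_{i+1,j+1}v$ and $yu=\delta va_{ij}$. Since $\nu X_{i+1,j+1}$ is a shift of $X_{ij}$, the assertion follows from Lemma \ref{mutation}.

(b) For indices smaller than $m$, the complexes of morphisms between the $X_{ij}$ are the same over $\Lambda_m$ and over $\Lambda_{m+1}$.

(c) Write $y=c^{-1}xc$. After multiplying $c$ by a power of $\delta^m$, we may assume $c\in B_m^+$. We use induction on the length of $c$. Let $c\neq1$, so that $c_1:=c\wedge\delta\ne1$ by (B3). Write $x=\delta^2w$ and $\tau(z):=\delta^{-2}z\delta^2$.

From $xc=cy$ and $y\in\delta^2B_m^+$ we get $\tau(c)\preceq wc$, and hence $\tau(c_1)\preceq wc$. We also have $\tau(c_1)\preceq\delta\preceq w\delta$. It follows that $\tau(c_1)\preceq wc\wedge w\delta=wc_1$. Therefore
$$x_1:=c_1^{-1}xc_1=\delta^2\,\tau(c_1)^{-1}wc_1\in\delta^2B_m^+.$$
Now $c_1^{-1}x=(c_1^{-1}\delta)\delta w$ belongs to $\delta B_m^+$, so $\C_m(x)\simeq\C_m(x_1)$ by (a). The shorter element $c_1^{-1}c\in B_m^+$ conjugates $x_1$ to $y$, which completes the induction.
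\end{proof}

For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_l)$, let $\kk\lambda$ be the incidence category of the poset $\{(u,i)\mid 1\le u\le l,\ 1\le i\le\lambda_u\}$ with the product order.

\begin{lemma}\label{Young}
For $m>\lambda_1$ we have $\per\kk\lambda\simeq\C_m(\delta_m\delta_{\lambda_1+1}\cdots\delta_{\lambda_l+1})$.
\end{lemma}

\begin{proof}
The word $\delta_{\lambda_u+1}=a_{01}\cdots a_{0\lambda_u}$ corresponds to the sequence $(P_1,\dots,P_{\lambda_u})$. The directed category of the concatenation of these sequences is $\kk\lambda$.
\end{proof}

\section{Happel-Seidel symmetries}\label{sec:sym}

\subsection{Braids for Nakayama algebras}
Let $q$ and $s$ be as in \eqref{qs}. Step 1 of the following proof compares $N(n,r)$ with a rectangle having one incomplete row. For $s=0$ this comparison is contained in \cite{KLM,La} and \cite[Theorem 6.3]{W}; for general $s$, see \cite{DLR,U}. We include a short proof.

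\begin{proposition}\label{models}
The category $\Db(N(n,r))$ is equivalent to $\C_m(x)$ for each of the following braids:
\begin{itemize}
\item[(i)] $x=\delta_r^q\,\delta_{s+1}\in B_r$;
\item[(ii)] $x=\delta_{q+1}^{s+1}\,\delta_q^{r-1-s}\in B_{q+1}$;
\item[(iii)] $x=\delta_q^r\,\sigma_{q-s}\cdots\sigma_{q-2}\sigma_{q-1}\in B_q$, provided that $s\le q-1$.
\end{itemize}
The closure of each of these braids is isotopic to $L(n,r)$.
\end{proposition}

\begin{proof}
Let $\lambda$ have $q-1$ parts equal to $r-1$, followed by one part $s$.

\emph{Step $1$}: We show that $\Db(N(n,r))\simeq\per\kk\lambda$. In $\Db(\Lambda_{q+1})$, put
$$E_u:=X_{q-1-u,\,q-u}[u+1-q]\quad(1\le u<q),\qquad E_q:=P_q.$$
By \eqref{Hom}, the space $\Hom(E_u,E_v[d])$ is $\kk$ if $d=0$ and $v\in\{u,u+1\}$, and is zero otherwise. Moreover, $E_1,\dots,E_{q-1}$ and $P_1,\dots,P_{q-1}$ generate the same subcategory. Hence the two families
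$$P_i\otimes P_u\qquad\text{and}\qquad Y_{(u-1)(r-1)+i}:=\nu^{u-q}P_i\otimes E_u\qquad((u,i)\in\lambda)$$
generate the same thick subcategory of $\Db(\Lambda_r\otimes\Lambda_{q+1})$. The first family consists of projective modules and forms the category $\kk\lambda$.

By Serre duality, $\Hom(P_i,\nu P_j)=D\Hom(P_j,P_i)$. Thus $\Hom(Y_x,Y_y[d])$ is $\kk$ if $d=0$ and $0\le y-x<r$, and is zero otherwise. By the naturality of this duality, a composition of nonzero morphisms $Y_x\to Y_y\to Y_z$ is nonzero whenever $z-x<r$. So $\bigoplus_xY_x$ is a tilting object of this subcategory, and its endomorphism algebra is $N(n,r)$.

\emph{Step $2$}: Lemma \ref{Young} applied to $\lambda$ gives (i). The transposed partition has $s$ parts $q$ and $r-1-s$ parts $q-1$, and it defines an isomorphic poset. This gives (ii).

Let $s\le q-1$ and put $u:=\sigma_{q-s}\cdots\sigma_{q-1}\in B_q^+$. By \eqref{power}, the braid (ii) equals $u\,\delta_{q+1}\delta_q^{r-1}$. Theorem \ref{braid theorem}(a) replaces it by $\delta_{q+1}\delta_q^{r-1}u$, and Theorem \ref{braid theorem}(b) replaces this by $\delta_q^ru$. This gives (iii).

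\emph{Step $3$}: By the duality of $T$-links \cite{BK}, for $r_1\le r_2$ the braids $\delta_{r_2}^{s_2}\delta_{r_1}^{s_1}\in B_{r_2}$ and $\delta_{s_1+s_2}^{r_1}\delta_{s_2}^{r_2-r_1}\in B_{s_1+s_2}$ have isotopic closures. (The words in \cite{BK} are the reverses of ours.) This applies to (i) and (ii). The passage from (ii) to (iii) is a conjugation followed by a Markov move, because $\delta_{q+1}=\sigma_q\delta_q$.
\end{proof}

\subsection{The four symmetries}

\begin{theorem}\label{symmetries}
If $r\sim r'$, then $N(n,r)$ and $N(n,r')$ are derived equivalent, and the links $L(n,r)$ and $L(n,r')$ are isotopic.
\end{theorem}

\begin{proof}
For each rule, we choose braids for the two algebras from Proposition \ref{models}. They will lie in $\delta_m^2B_m^+$ for the same $m$. By Theorem \ref{braid theorem}(c), it then suffices to show that they are conjugate. We write $x\approx y$ for conjugate braids.

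\emph{Case $1$}: (H1). Let $a<b$, $h:=|\varepsilon|\le a-1$ and $\delta:=\delta_a$. We claim that
\begin{equation}\label{flip}
\delta^b(\sigma_h\cdots\sigma_1)^{\eta}\approx\delta^b(\sigma_1\cdots\sigma_h)^{\eta}\qquad(\eta=\pm1).
\end{equation}
This is trivial for $h\le1$. Let $h<g:=\gcd(a,b)$, and consider
$$c:=\prod_{j=0}^{a/g-1}\delta^{-jg}\,\Omega_{h+1}\,\delta^{jg}.$$
The $j$-th factor is the half twist on the strands $jg,\dots,jg+h$. These sets of strands are disjoint, so the factors commute. Conjugation by $\delta^g$ permutes the factors, since $\delta^a$ is central. Hence $c$ commutes with $\delta^b$. By \eqref{half twist}, it conjugates $\sigma_h\cdots\sigma_1$ to $\sigma_1\cdots\sigma_h$. This proves \eqref{flip}.

Let $\varepsilon=h$. For $N(n,a)$ we take the braid (i), which is $\delta^b\sigma_h\cdots\sigma_1$. For $N(n,b)$ we take the braid (iii), which is $\delta^b\sigma_{a-h}\cdots\sigma_{a-1}\approx\delta^b\sigma_1\cdots\sigma_h$.

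Let $\varepsilon=-h<0$. Then $a\ge3$, since $b\le n$. For $N(n,a)$ we have $(q,s)=(b-1,a-1-h)$, and the braid (i) is
$$\delta^{b-1}\delta_{a-h}=\delta^{b-1}(\sigma_{a-1}\cdots\sigma_{a-h})^{-1}\delta\approx\delta^b(\sigma_h\cdots\sigma_1)^{-1}.$$
For $N(n,b)$ we have $(q,s)=(a-1,b-1-h)$. By \eqref{power}, the braid (ii) is
$$\delta^{b-h}\delta_{a-1}^h=\delta^{b-h}(\sigma_{a-h}\cdots\sigma_{a-1})^{-1}\delta^h\approx\delta^b(\sigma_1\cdots\sigma_h)^{-1}.$$
Note that $b-h\ge2$. For either sign of $\varepsilon$, we conclude by \eqref{flip}.

\emph{Case $2$}: (H2) and (H3). In (H3) we put $q:=2$. Let $\alpha:=r-(q+1)k-q\ge0$ and $Z:=\delta_{q+1}^{q+1}$. We have $q\mid\alpha$ or $q=2$, so $\delta_q^{\alpha+q}$ is central in $B_q$. The values of $s$ for $r$ and for $r+1$ are $(q+1)k+q-1$ and $(q+1)k$. By \eqref{power}, the two braids (ii) are
$$Z^k\delta_{q+1}^q\delta_q^{\alpha}=Z^k\,\sigma_1\cdots\sigma_q\,\delta_q^{\alpha+q}\qquad\text{and}\qquad Z^k\,\sigma_q\cdots\sigma_1\,\delta_q^{\alpha+q}.$$
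They are conjugate by $\Omega_q\in B_q$, see \eqref{half twist}.

\emph{Case $3$}: (H4). Write $r=(k+1)q-1$ with $k\ge1$, and $n=(q-1)r-e$ with $e\in\{0,1\}$. Put $\delta:=\delta_q$, $Z:=\delta^q$ and $\gamma:=\sigma_1\cdots\sigma_{q-1}$. For $N(n,r)$ we have $s=q-1-e$, and the braid (iii) is
$$x=Z^{k+1}\delta^{-1}\sigma_{1+e}\cdots\sigma_{q-1}.$$
Conjugating by $\Omega_q$, we get $x\approx Z^{k+1}\gamma^{-1}\delta_{q-e}$.

For $N(n,r+2)$ we have $n=(q-2)(r+1)+(kq+1-e)$, and the braid (ii) is $y=Z^k\delta^{2-e}\delta_{q-1}^{q-1+e}$. By \eqref{power}, $\delta_{q-1}^{q-1}=Z\gamma^{-1}\delta^{-1}$. Hence
$$y=Z^{k+1}\delta^{2-e}\delta_{q-1}^{e}\gamma^{-1}\delta^{-1}\approx Z^{k+1}\delta^{1-e}\delta_{q-1}^e\gamma^{-1}=Z^{k+1}\delta_{q-e}\gamma^{-1}\approx x.\qedhere$$
\end{proof}

\section{Coxeter polynomials}\label{sec:cox}

Let $C$ be the Cartan matrix of $N(n,r)$, so that $C_{ij}=[0\le j-i<r]$. Put
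$$\Delta_{n,r}(t):=\det(C^{T}-tC).$$
This polynomial has degree $n$ and constant term $1$. The Coxeter polynomial of $N(n,r)$ is $\Delta_{n,r}(-t)$.

With $q,s$ as in \eqref{qs}, we define a partial map $f\colon\Z\to\Z$ by
\begin{equation}\label{f}
f(e):=\begin{cases}
e+q+1&\text{if }\rem_r(e+q)<s,\\
\text{undefined}&\text{if }\rem_r(e+q)=s,\\
e+q&\text{if }\rem_r(e+q)>s.
\end{cases}
\end{equation}
It induces a bijection from $\Z/r\Z\setminus\{s-q\}$ to $\Z/r\Z\setminus\{0\}$. Thus $\Z/r\Z$ splits into a \emph{path}, which starts at $0$, and some \emph{cycles}. Let
$$P:=\{0,f(0),f^2(0),\dots\}\subset\Z.$$
This is a finite set whose elements are distinct modulo $r$. If $e$ lies on a cycle $\gamma$ of length $l$, then the \emph{weight} $|\gamma|:=f^l(e)-e$ is a positive multiple of $r$. We put
$$P(t):=\sum_{e\in P}t^e,\qquad \Pi(t):=\prod_{\gamma}(1-t^{|\gamma|}).$$

\begin{lemma}\label{system}
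Consider the following $r+1$ linear forms in the variables $c$ and $v_e$ $(e\in\Z/r\Z)$:
\begin{equation}\label{forms}
v_0,\qquad v_e-t^{f(e)-e}v_{f(e)}+c\quad(e\in\Z/r\Z),
\end{equation}
where the middle term is omitted if $f(e)$ is undefined. Their determinant is $\pm\Pi(t)P(t)$.
\end{lemma}

\begin{proof}
The matrix is block triangular, and a cycle $\gamma$ contributes the factor $1-t^{|\gamma|}$. The remaining block consists of $v_0$ and the forms indexed by the path. Multiply the form indexed by $e\in P$ by $t^e$, and add the results. The sum is $v_0+P(t)c$, so this block has determinant $\pm P(t)$.
\end{proof}

\begin{theorem}\label{Coxeter}
We have
$$\Delta_{n,r}(t)=\frac{1-t}{1-t^r}\,\Pi(t)P(t),$$
and this is the Alexander polynomial of $L(n,r)$.
\end{theorem}

\begin{proof}
\emph{Step $1$}: We reduce the size of the determinant. For variables $u_1,\dots,u_n$, put $w_i:=u_1+\dots+u_i$. We set $w_i=0$ for $i\le0$ and $w_i=w_n$ for $i\ge n$. The $i$-th entry of $(C^T-tC)u$ is
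$$w_i-w_{i-r}-t(w_{i+r-1}-w_{i-1}).$$
Introduce further variables $y_j$ ($j\in\Z/r\Z$) and the $n+r$ forms
$$R_i:=w_i-tw_{i+r-1}-y_i\qquad(1-r\le i\le n).$$
For $i\ge1$, the difference $R_i-R_{i-r}$ is the entry above. So the forms $R_i$ have determinant $\pm\Delta_{n,r}$.

Now substitute $c:=w_n$, $\omega_i:=w_i-c$ and $z_j:=y_j-(1-t)c$. Then $R_i=\omega_i-t\omega_{i+r-1}-z_i$, where $\omega_i=-c$ for $i\le0$ and $\omega_i=0$ for $i\ge n$. In particular $R_n=-z_n$. For $1-r\le i\le0$, put $K_i:=\lceil(n-i)/(r-1)\rceil$, and replace $R_i$ by
$$F_i:=-\sum_{k=0}^{K_i-1}t^kR_{i+k(r-1)}=c+\sum_{k=0}^{K_i-1}t^kz_{i-k}.$$
The forms $R_1,\dots,R_{n-1}$ are unitriangular in $\omega_1,\dots,\omega_{n-1}$, and the other forms no longer involve these variables. Hence the forms $z_n,F_{1-r},\dots,F_0$ in $c$ and the $z_j$ have determinant $\pm\Delta_{n,r}$.

\emph{Step $2$}: Replace $F_i$ by $F_i-tF_{i-1}$ for $2-r\le i\le0$, and replace $F_{1-r}$ by $F_{1-r}-tF_0$. This multiplies the determinant by $1-t^r$. We have
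\begin{align*}
F_{1-r}-tF_0&=z_{1-r}+(1-t)c,\\
F_i-tF_{i-1}&\equiv z_i-t^{K_{i-1}}z_{i-K_{i-1}}+(1-t)c\pmod{z_n}.
\end{align*}
The second formula is an equality when $K_{i-1}=K_i$. Otherwise $n-i=K_i(r-1)$, and the extra term is a multiple of $z_{i-K_i}=z_n$.

Put $v_e:=z_{n-e}$. For $e=n-i$ we have $e+q\equiv s+1-i\pmod r$. Moreover, $K_{i-1}=q$ if $s+1-i\le r-1$, and $K_{i-1}=q+1$ otherwise. So we have obtained the forms \eqref{forms}, with $(1-t)c$ in place of $c$. By Lemma \ref{system}, $(1-t^r)\Delta_{n,r}=\pm(1-t)\Pi P$. The constant terms show that the sign is positive.

\emph{Step $3$}: In the Burau representation on vectors $v=(v_0,\dots,v_{r-1})$, the generator $\sigma_i$ replaces $(v_{i-1},v_i)$ by $((1-t)v_{i-1}+tv_i,\,v_{i-1})$. The reduced representation is the quotient by the constant vectors. On this quotient, $\delta_r$ acts by $(v_j)_j\mapsto(tv_{j+1})_j$, with indices modulo $r$. If $v_0=0$, then
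$$\delta_{s+1}v=(tv_1,\dots,tv_s,0,v_{s+1},\dots,v_{r-1}).$$
So for $v_0=0$ and $\beta=\delta_r^q\delta_{s+1}$, the class of $\beta v$ is represented by $(t^{f(e)-e}v_{f(e)})_e$. It follows that $\det(1-\beta)$ on the quotient is the determinant of \eqref{forms}, up to sign. By Burau's formula \cite[Theorem 3.11]{B}, the Alexander polynomial of the closure is $\det(1-\beta)(1-t)/(1-t^r)$, up to a unit $\pm t^k$.
\end{proof}

\section{The classification}\label{sec:class}

In this section, we compare the power series
$$\Phi_{n,r}(t):=\frac{\Delta_{n,r}(t)}{1-t}=\frac{\Pi(t)P(t)}{1-t^r}.$$

\subsection{The range of the Happel-Seidel symmetry}
We first show that the bound in (H1) is sharp.

\begin{lemma}\label{sharp}
Let $n=(a-1)(b-1)+\eta h$, where $a\ne b$, $\eta=\pm1$ and $2\le h<\min(a,b)$. If $\Phi_{n,a}=\Phi_{n,b}$, then $h<\gcd(a,b)$.
\end{lemma}

\begin{proof}
Suppose that $g:=\gcd(a,b)\le h$. We call $\rem_a(\eta z)$ the \emph{$a$-position} of an integer $z$. For $r=a$, we take $(q,s)=(b,h)$ if $\eta=1$, and $(q,s)=(b-1,a-1-h)$ if $\eta=-1$. In both cases the map \eqref{f}, now denoted by $f_a$, first adds $b$. If the result has $a$-position less than $h$, it then adds $\eta$; we call this a \emph{correction}. If the result has $a$-position $h$, the map is undefined. The same description holds for $f_b$, with $a$ and $b$ interchanged. We index $P$ and $\Pi$ accordingly.

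Let $A$ be the least positive multiple of $b$ whose $a$-position $p_0$ is at most $h$. Then $p_0\ge1$, because the position $g$ occurs before the position $0$. Define $B$ in the same way, with $a$ and $b$ interchanged. Since $a\mid B$ and $a\nmid A$, we have $A\ne B$. By symmetry, we may assume $A<B$.

\emph{Step $1$}: Every cycle of $f_b$ has weight at least $A$, and equality requires $p_0=1$. Indeed, a cycle contains a correction. Otherwise it would be a full coset of $g\Z$ modulo $b$ avoiding the positions $0,\dots,h$. Cut the cycle after each correction. A segment starts at a $b$-position $p\in[1,h]$, adds $a$ a number $j\ge1$ of times, arrives at a $b$-position $p'\in[0,h-1]$, and is corrected. Thus
$$ja=ib+\eta(p'-p)$$
for some integer $i$, and $i\ge1$ because $h<a$. Summing over the segments, we have $\sum p=\sum(p'+1)$. Hence the weight of the cycle is $\sum ib$, and some segment has $p>p'$. For this segment, $ib$ has $a$-position $p-p'\le h$, so $ib\ge A$. If the weight is $A$, then there is only one segment, and $p_0=p-p'=1$.

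In the same way, every cycle of $f_a$ has weight at least $B$.

\emph{Step $2$}: Let $c$ be the number of cycles of $f_b$ of weight $A$. If $\eta=1$ and $p_0=1$, then $c=h$. Indeed, write $A=ja+1$ and start at any $p\in[1,h]$. After adding $a$ exactly $j$ times we reach $A+p-1$, which is corrected to $A+p$. It remains to exclude that we meet a $b$-position $p'\le h$ after $j'<j$ steps. If $p'\ge p$, then $j'a\ge B$, which is false. If $p'<p$, then $j'a+p-p'$ is a positive multiple of $b$ which is smaller than $A$ and has $a$-position $p-p'$. This is also impossible.

\emph{Step $3$}: Multiplying the assumption by $(1-t^a)(1-t^b)$, we get
$$\Pi_a\cdot(1-t^b)P_a=\Pi_b\cdot(1-t^a)P_b.$$
The set $P_a$ begins with $0,b,\dots,A-b$, and continues with $A+\eta$ if $p_0<h$. Since $b\ge3$, Step 1 shows that the left hand side is congruent to
$$1-t^A+[p_0<h]\,t^{A+\eta}\pmod{t^{A+1}}.$$
Similarly, the right hand side is congruent to $1-ct^A+\theta t^A$. Here $\theta\in\{0,1\}$, and $\theta=1$ is possible only if $\eta=-1$ and $B=A+1$.

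If $\eta=1$, we obtain $c=1$. But $c\in\{0,h\}$ by Steps 1 and 2, a contradiction. If $\eta=-1$, the coefficient of $t^{A-1}$ gives $p_0=h\ge2$. Then $c=0$ by Step 1, and the coefficient of $t^A$ gives $\theta=-1$, again a contradiction.
\end{proof}

\subsection{The initial terms}
From now on we choose \eqref{qs} with $1\le s\le r-1$. This is possible in a unique way when $2\le r\le n$. Let $c$ be the number of cycles of weight $r$.

\begin{lemma}\label{initial}
\begin{itemize}
\item[(a)] $\Phi_{n,r}\equiv(1-t^r)^{c-1}P(t)\pmod{t^{2r}}$. In particular, the coefficient of $t^j$ is $[j\in P]$ for $j<r$, and is $1-c$ for $j=r$.
\item[(b)] If $q\ge r$, then $P\cap[0,r)=\{0\}$ and $c=[q=r](r-1-s)$.
\item[(c)] Let $q<r$ and $s=k(q+1)+s_0$ with $0\le s_0\le q$. Then $P$ begins with $0,q+1,\dots,k(q+1)$. If $s_0=q$, it ends there. Otherwise its remaining elements below $r$ are the numbers $k(q+1)+jq<r$ with $j\ge1$.
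\item[(d)] In the situation of (c), we have
$$c=\begin{cases}
s\,[q\mid r-1]+(q-1-s)\,[q\mid r]&\text{if } s<q,\\
q\,[q\mid r-1]&\text{if } s=q,\\
(q-1)\,[q\mid r-2-s]&\text{if } k\ge1 \text{ and } s_0=q-1.
\end{cases}$$
\end{itemize}
\end{lemma}

\begin{proof}
Assertions (a), (b) and (c) follow directly from \eqref{f}. For (d), note that when an orbit passes a multiple of $r$, it lands on a residue $x\in[1,q]$. If $s<q$, this residue satisfies $x\le q-1$. So $c$ is the number of such $x$ whose orbit contains $x+r$.

If $s\le q$, the orbit of $x$ moves in steps of $q$ until $e+q$ reaches $r+\rem_q(x-r)$. For $s<q$, it lands on $x+r$ exactly when $x\le s$ and $q\mid r-1$, or when $x>s$ and $q\mid r$. For $s=q$, it lands on $r+1+\rem_q(x-r)$, and this equals $x+r$ exactly when $q\mid r-1$.

Let $k\ge1$ and $s_0=q-1$. The orbit of $q$ ends at $s-q$. For $1\le x<q$, the orbit makes $k$ steps of $q+1$, and the next value of $e+q$ is $s+1+x$. It then moves in steps of $q$ and lands on $r+1+\rem_q(s+1+x-r)$. This equals $x+r$ exactly when $q\mid r-2-s$.
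\end{proof}

\begin{proposition}\label{list}
Let $2\le r<r'\le n$ and $\Phi_{n,r}=\Phi_{n,r'}$. Then one of the following holds.
\begin{itemize}
\item[(1)] The pair $r,r'$ satisfies \textup{(H1)}.
\item[(2)] The pair $r,r'$ satisfies \textup{(H2)}, \textup{(H3)} or \textup{(H4)}.
\item[(3)] $r'=r+1$, and there is $3\le q<r$ such that $q\mid r$ and $n\in\{(q-1)r,(q-1)r-1\}$.
\item[(4)] $r'=r+1$, and there is $3\le q<r$ such that $n=(q-1)(r-1)+1$, and $q=3$ or $q\mid r+1$.
\item[(5)] $r'=r+3$, $n=2r$ and $r=3k+2$ with $k\ge1$.
\item[(6)] $r=3$, $r'=3k+4$ and $n=6k+3$ with $k\ge1$.
\end{itemize}
If neither \textup{(1)} nor \textup{(6)} holds, then $n<(r-1)^2$.
\end{proposition}

\begin{proof}
We denote the data attached to $r'$ by $q',s',P'$, and put $d:=r'-r$. Note that $2\le q'\le q$. By Lemma \ref{initial}(a),
\begin{equation}\label{compare}
P\cap[0,r)=P'\cap[0,r)\qquad\text{and}\qquad 1-c=[r\in P'].
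\end{equation}
Consecutive elements of $P$ differ by $q$ or $q+1$, and those of $P'$ by $q'$ or $q'+1$.

Suppose first that $P$ has a positive element below $r$. By Lemma \ref{initial}(b),(c), we have $q<r$ and $s\ne q$, so $n<(r-1)^2$. Comparing the least positive elements of $P$ and $P'$, we get $q'\in\{q,q-1\}$. This gives Cases 1 and 2.

\emph{Case $1$}: $q'=q$. Then $s'=s-(q-1)d$. Write $s=k(q+1)+s_0$ and $s'=k'(q+1)+s_0'$ as in Lemma \ref{initial}(c). If $k'<k$, then $(k'+1)(q+1)<r$ lies in $P$ but not in $P'$. So $k'=k$ and $s_0'=s_0-(q-1)d$. If $s_0=q$, then $s<r$ lies in $P'$ but not in $P$. Hence $s_0=q-1$, $d=1$ and $s'=k(q+1)$. In particular $k\ge1$.

Put $\alpha:=r-1-s$. By Lemma \ref{initial}(c),(d), the second equality of \eqref{compare} reads
$$1-(q-1)\,[q\mid\alpha-1]=[q\mid\alpha].$$
Thus $q\mid\alpha$ or $q=2$. Since $r=(q+1)k+q+\alpha$ and $n=(q-1)r+(q+1)k$, we obtain (H2) or (H3).

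\emph{Case $2$}: $q'=q-1$. Then $q\ge3$, and the least positive element of $P$ is $q$. So $s\le q-1$, and $P\cap[0,r)$ consists of the multiples of $q$ in this interval. Write $r=kq+\rho$ with $k\ge1$ and $1\le\rho\le q$. Since $kq\in P'$, we have $s'\ge kq$. Hence
$$\tau:=s'-kq=\rho-1+s-(q-2)d\ge0.$$
We apply Lemma \ref{initial}(c) to $r'$. If $\tau\ge q$, the element of $P'$ after $kq$ is $(k+1)q$. If $\tau=q-1$, there is none. If $\tau\le q-2$, it is $kq+q-1$, provided that this number is less than $r'$. Thus $r\in P'$ holds exactly when $\rho=q$ and $\tau\ge q$, or when $\rho=q-1$ and $\tau\le q-2$. We now use \eqref{compare} and the first line of Lemma \ref{initial}(d).
\begin{itemize}
\item Let $\rho=1$. Then $c=s$, so $s=1$. Now $\tau\ge0$ gives $q=3$ and $d=1$. This is (4).
\item Let $2\le\rho\le q-2$. Then $c=0$ and $r\notin P'$, which is impossible.
\item Let $\rho=q$. Then $c=q-1-s$. If $s=q-1$, we need $r\in P'$, so $\tau\ge q$ and $d=1$. If $s=q-2$, we have $\tau\ge q-1$ because $r-1\notin P'$, and again $d=1$. This is (3).
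\item Let $\rho=q-1$. Then $c=0$, so $0\le\tau\le q-2$. This means $(q-2)(d-1)\le s\le(q-2)d$. If $d\ge3$, then $(q,s,d)=(3,2,3)$, which is (5). If $d=2$, then $s\in\{q-2,q-1\}$, which is (H4). If $d=1$ and $s=1$, we obtain (4).
\end{itemize}
It remains to exclude $\rho=q-1$, $d=1$ and $2\le s\le q-2$. In this situation $f(kq)=r+2$, so $t^{r+2}$ has coefficient $1$ in $\Phi_{n,r}$. On the other hand, $r\in P'$, and the elements of $P'$ differ by at least $q-1\ge3$. So this coefficient is $0$ in $\Phi_{n,r'}$, by Lemma \ref{initial}(a).

From now on, suppose that $P\cap[0,r)=\{0\}$. By \eqref{compare}, either $c=1$, or $c=0$ and $r$ is the least positive element of $P'$. In the latter case $q'\in\{r-1,r\}$.

We claim that $q\ge r$. Otherwise $s=q$ by Lemma \ref{initial}(c), and $c\in\{0,q\}$ by Lemma \ref{initial}(d). Hence $c=0$, and $r-1\le q'\le q\le r-1$. But then $q\mid r-1$ and $c=q$, a contradiction. Three cases remain.

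\emph{Case $3$}: $c=1$. By Lemma \ref{initial}(b), we have $q=r$ and $s=r-2$, so $n=r(r-1)-1$. Since $f(0)=r+1$, the first nonconstant term of $\Phi_{n,r}$ is $t^{r+1}$. If $r'>r+1$, then $r+1$ is the least positive element of $P'$. This gives $q'\ge r$ and $n>(r-1)(r'-1)$, which is false. So $r'=r+1$, and (H1) holds with $\varepsilon=-1$.

\emph{Case $4$}: $c=0$ and $q'=r$. By Lemma \ref{initial}(c) for $r'$, we have $s'\le r-1$. Since $n=(r-1)(r'-1)+s'$, Lemma \ref{sharp} shows that (H1) holds.

\emph{Case $5$}: $c=0$ and $q'=r-1$. Then $r\ge3$ and $s'\ge r$. Put $h:=r'-1-s'\ge0$, so that $n=(r-1)(r'-1)-h$. If $h\le r-1$, then (H1) holds by Lemma \ref{sharp}.

Let $h\ge r$, and write $s'=kr+s_0'$ with $k\ge1$ and $0\le s'_0\le r-1$. Then $(k+1)r<r'$. By Lemma \ref{initial}(a),(c) for $r'$, the coefficient of $t^{(k+1)r}$ in $\Phi_{n,r'}$ is $0$. If $s_0'<r-1$, the coefficient of $t^{(k+1)r-1}$ is $1$. On the other hand, the positive elements of $P$ and the weights of the cycles of $f$ are at least $q$. Hence $\Phi_{n,r}\equiv(1-t^r)^{-1}\pmod{t^q}$. It follows that
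$$q\le s'+1\ \text{ if } s'_0=r-1,\qquad q\le s'-s_0'+r-1\ \text{ otherwise}.$$
Comparing the two expressions for $n$, we have $h+s=j(r-1)$ for some integer $j$, and
$$q=s'+h-\lfloor h/(r-1)\rfloor\ge s'+r-1.$$
Therefore $s_0'=0$, $q=(k+1)r-1$ and $h-(j-1)=r-1$.

As $r\mid q+1$, the cycles of $f$ of weight at most $q+1$ are its $s$ fixed points modulo $r$. So the coefficient of $t^{q+1}$ in $\Phi_{n,r}$ is $1-s$, and we obtain $s=1$. Now $h-(j-1)=r-1$ becomes $j(r-2)=r-1$. This forces $r=3$, $j=2$ and $h=3$, which is (6).
\end{proof}

\subsection{Proof of Theorem \ref{Thm A}}
The Coxeter polynomial is a derived invariant, so (a) implies (b). By Theorem \ref{Coxeter}, (c) implies (b). By Theorem \ref{symmetries}, (d) implies (a) and (c).

Assume (b). Comparing degrees gives $n=n'$, and we may assume $r<r'$. We check that $r\sim r'$ in each case of Proposition \ref{list}. This is clear in (1) and (2).

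In (3) and (4), the rule (H1) gives $r\sim q$ and $q\sim r+1$. The two values of $\varepsilon$ are $(q-1,0)$ or $(q-2,-1)$ in (3), and $(1,2-q)$ in (4). In (5), we have $r\sim r+2$ by (H4) with $q=3$, and $r+2\sim r+3$ by (H3). In (6), we have $3\sim 3k+3$ by (H1) with $\varepsilon=-1$, and $3k+3\sim3k+4$ by (H3). Thus (b) implies (d).\qed

\section{Examples and applications}\label{sec:ex}

\subsection{Examples}

\begin{example}
For $n=20$, the classes of $\sim$ with more than one element are
$$\{2,20\},\quad\{3,11,12\},\quad\{4,8\},\quad\{5,6\},\quad\{7,9\},\quad\{14,15\},\quad\{17,18\}.$$
The class $\{7,9\}$ comes from (H4) with $q=4$. For $r=7$ and $r=9$, the map $f$ has no cycles, and the sets $P$ are
$$\{0,4,9,13,17,22,26\}\qquad\text{and}\qquad\{0,4,7,11,14,17,21,24,28\}.$$
In both cases, Theorem \ref{Coxeter} gives
$$\Phi=1+t^4+t^7+t^9+t^{11}+t^{13}+t^{14}+t^{16}+t^{17}+t^{18}+\frac{t^{20}}{1-t}.$$
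\end{example}

\begin{example}
Since $\gcd(6,9)=3$, the rule (H1) shows that $N(n,6)$ and $N(n,9)$ are derived equivalent for $38\le n\le42$. For $n=42$, the set $P$ is $\{0,9,19,28,38,47\}$ when $r=6$, and $\{0,6,12,19,25,31,38,44,50\}$ when $r=9$. In both cases, $\Phi$ is the generating function of the semigroup generated by $6$, $9$ and $19$.
\end{example}

\subsection{Brieskorn-Pham singularities}

\begin{corollary}\label{BP}
Let $\kk$ be algebraically closed, $3\le a\le b$ and $R=\kk[X,Y]/(X^a+Y^b)$. For $2\le r\le n$, we have $\Db(N(n,r))\simeq\underline{\mathsf{CM}}^{\mathbb L}R$ if and only if $n=(a-1)(b-1)$, and either $r\in\{a,b\}$, or $r=b\pm1$ and $a\mid r$.
\end{corollary}

\begin{proof}
By \cite[Corollary 6.5]{W}, see also \cite{KLM}, we have $\underline{\mathsf{CM}}^{\mathbb L}R\simeq\Db(N(n,a))$ for $n=(a-1)(b-1)$. So we must find all $r\neq a$ with $\Phi_{n,r}=\Phi_{n,a}$. Since $n\ge(a-1)^2$, the pair formed by $a$ and $r$ satisfies (1) or (6) of Proposition \ref{list}. In (6), either $a=3$ and $n$ is odd, or $n=2a-5$, and both are impossible. In (1), we have $\varepsilon=(a-1)(b-r)$. The condition in (H1) then says that $r=b$, or that $r=b\pm1$ and $a\mid r$. The converse follows from Theorem \ref{symmetries}.
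\end{proof}

\end{document}
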